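\documentclass[12pt,a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\ex}[1]{\mathrm{e}^{#1}}
\newcommand{\wt}{\widetilde}
\newcommand{\He}{H_\mathrm{e}}
\newcommand{\Hm}{H_\mathrm{m}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}

\vspace*{100pt}
\begin{center}
\textbf{\Large Conformal isometries of rotating and multi-centre black strings and black holes}\\
\vspace{50pt}
\textbf{Abstract}
\end{center}
We show that a conformal isometry exchanging a horizon with infinity requires neither spherical symmetry nor vanishing angular momentum. We find all conformal isometries of multi-centre six-dimensional dyonic strings, D3-branes and Majumdar--Papapetrou black holes, and realize every non-trivial finite group of M\"obius transformations. Exact inversions are given for a dyonic string encircled by a supertube, and for a regular four-dimensional black hole binary with angular momentum. A converse is proved for supersymmetric strings of minimal six-dimensional supergravity.
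\newpage


\section{Introduction}


Couch and Torrence found that a radial inversion maps the extreme Reissner--Nordstr\"om metric to a multiple of itself, exchanging its horizon with infinity \cite{CT}. The symmetry relates the Aretakis constants on the horizon to the Newman--Penrose constants at null infinity \cite{BF, LMRT}, and continues to be used for this purpose \cite{ACD, ABCR, SSZ}. Similar inversions exist for the D3-brane \cite{GT} and for certain black holes of 4-dimensional supergravity \cite{GGP, BD1}. Chow showed that the 6-dimensional dyonic string has one for arbitrary electric and magnetic charges \cite{Chow}.

These examples are all static and spherically symmetric, and extensions to other solutions have given weaker statements. For general static supersymmetric black holes, the inversion relates two different solutions \cite{BDM, CPS2}. For rotating black holes and branes, it acts on a separated radial equation and depends on the mode or on the impact parameter, so it is not a map of spacetime \cite{CT, CPS1, BD2, CDL}. To our knowledge, no regular asymptotically flat solution with angular momentum, or with several horizons, has been shown to have a conformal isometry that exchanges a horizon with infinity. The purpose of this paper is to give such solutions and to determine when the symmetry occurs.

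We begin with a metric ansatz that allows rotation and has no transverse symmetry. We prove that each of its conformal isometries comes from a M\"obius transformation of the transverse space, without assuming anything about the form of the map. For multi-centre strings this gives a necessary and sufficient algebraic condition on the charges and positions, whose one-centre case is the result of \cite{Chow}. Infinity is treated as one more centre. That idea is familiar for Brill--Lindquist initial data \cite{BL, FG}, which have the same form as the Majumdar--Papapetrou optical metric.

We then show that every dyonic string, wrapped on a circle, can be given angular momentum while keeping an exact inversion, by placing a supertube on its photon sphere. Conversely, in minimal supergravity, a supersymmetric string with a conformal isometry of this kind must lie in the two-charge class that contains these examples. In 4 dimensions we give a rotating binary with analytic horizons of finite area, whose conformal isometries permute the two horizons and infinity in all six ways. The solutions belong to known families; it is their symmetries that are new. We end with consequences for null geodesics and scalar fields.


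\section{Metric ansatz}
\label{sec:ansatz}


Consider, in $D = 2 d + 2$ dimensions, the metric
\begin{align}
g & = W^{-1/2} \eta_{\mu \nu} \theta^\mu \theta^\nu + W^{1/2} \, \df y \cdot \df y , & \theta^\mu & = \df x^\mu + A^\mu ,
\label{ansatz}
\end{align}
where $\mu = 0, \ldots, d - 1$ and $x^0 = t$. The function $W > 0$ and the 1-forms $A^\mu$, which may be defined patchwise, live on the transverse space. This is $\mathbb{R}^{d + 2}$ with finitely many points, the centres, removed. For $d = 2$ we also allow a circle to be removed and $x^1$ to be periodic. As $r = |y| \to \infty$, we require
\begin{align}
W & = 1 + \frac{m}{r^d} + O(r^{-d - 1}) , & A^\mu_i & = O(r^{-d - 1}) , & m & \neq 0 ,
\label{falloff}
\end{align}
with corresponding falloff for derivatives. The role of the optical metric is played by
\be
\hat{g} = W^{1/2} g = \eta_{\mu \nu} \theta^\mu \theta^\nu + W \, \df y \cdot \df y .
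\ee

For a M\"obius transformation $f$ of $S^{d + 2} = \mathbb{R}^{d + 2} \cup \{ \infty \}$, define $\lambda > 0$ by $f^* (\df y \cdot \df y) = \lambda^2 \, \df y \cdot \df y$. Our first result is the following.

\emph{A diffeomorphism $\Psi$ is a conformal isometry of \eqref{ansatz} if and only if it covers a M\"obius transformation $f$ of the transverse space and}
\begin{align}
\lambda^2 \, W \circ f & = W , & \Psi^* \theta^\mu & = L^\mu{}_\nu \theta^\nu ,
\label{criterion}
\end{align}
\emph{for a constant Lorentz transformation $L$. Then $\Psi^* g = \lambda g$. Either $\Psi$ is an isometry, or $f$ sends a centre to infinity.}

Sufficiency is immediate, since \eqref{criterion} gives $\Psi^* \hat{g} = \hat{g}$. For necessity, the main step is to characterize the translations $c^\mu \partial_\mu$, with $c^\mu$ constant, in a conformally invariant way. We claim that \emph{a conformal Killing vector $K$ that is nowhere spacelike is a translation.}

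Let $I$ be the square of the Weyl tensor of $\hat{g}$. If $\mathcal{L}_K \hat{g} = 2 \alpha \hat{g}$, then
\be
K(I) = - 4 \alpha I .
\label{KI}
\ee
By \eqref{falloff}, the leading curvature is that of the product of $\eta_{\mu \nu}$ with $(1 + m/r^d) \, \df y \cdot \df y$. For this product, Weyl components with an odd number of time indices vanish, so $I$ is a sum of squares. To leading order, $C_{0 i 0 j}$ is a non-zero multiple of $m \, \partial_i \partial_j r^{-d}$. Therefore
\begin{align}
I & = I_0 \, r^{-2 d - 4} + O(r^{-2 d - 5}) , & I_0 & > 0 .
\label{Iasym}
\end{align}

Suppose that $K$ is not a translation. Work in the asymptotic region with coordinates $z = (x, y)$, unwrapping $x^1$ if it is periodic, and fix $z_* = (0, y_*)$ with $y_* \neq 0$. For large $s$, define a vector field by its components
\be
K_s (z) = K(s z) - c(s) ,
\ee
where $c(s)$ is the translation for which $K_s^\mu (z_*) = 0$. It is a conformal Killing vector of the metric with components $\hat{g}(s z)$. As $s \to \infty$, this metric tends smoothly to the flat metric on compact subsets of $y \neq 0$.

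The 2-jet of a conformal Killing vector is propagated along curves by a linear ordinary differential equation, with coefficients built from the metric and its derivatives. It follows that the norm $n(s)$ of the 2-jet of $K_s$ at $z_*$ is non-zero. It also follows that every sequence $s \to \infty$ has a subsequence along which $K_s / n(s)$ converges smoothly to a non-zero conformal Killing vector of flat space,
\begin{align}
Y & = k + B z + \kappa z + 2 (b \cdot z) z - (z \cdot z) b , & \alpha & = \kappa + 2 b \cdot z ,
\end{align}
where $B$ is antisymmetric. In the limit, \eqref{KI} and \eqref{Iasym} give
\be
(d + 2) \, y \cdot Y = 2 \alpha r^2 .
\ee
The linear terms show that $k$ has no transverse part. The quadratic terms show that $\kappa = 0$ and that $B$ does not mix $x$ with $y$. The cubic terms are $(d + 2) (z \cdot z) (b \cdot y) = 2 d \, (b \cdot z) r^2$, whose part linear in $y$ gives $b \cdot y = 0$, and hence $b = 0$. Finally, $Y^\mu (z_*) = 0$ gives $k = 0$. Every limit therefore has the form $Y = (B_1 x, B_2 y)$.

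Now compare $s$ with $2 s$. We have
\begin{align}
K_{2 s} (z) & = K_s (2 z) - [c(2 s) - c(s)] , & c^\mu (2 s) - c^\mu (s) & = K_s^\mu (2 z_*) .
\end{align}
Since every limit satisfies $Y^\mu (2 z_*) = 0$ and $Y(2 z) = 2 Y(z)$, we obtain $c(2 s) - c(s) = o(n(s))$ and $n(2 s) / n(s) \to 2$. The ratios $e_j = |c(2^j)| / n(2^j)$ thus obey $e_{j + 1} \leq (\frac{1}{2} + o(1)) (e_j + o(1))$, and so tend to zero. Along a subsequence, $K(s z) / n(s)$ itself converges to some $Y \neq 0$, which must be nowhere spacelike. Setting $x = 0$ gives $B_2 = 0$. For timelike $x$, the vector $B_1 x$ is orthogonal to $x$ and so is spacelike unless it vanishes, which gives $B_1 = 0$. This contradiction proves the claim.

The timelike translations are timelike everywhere, and they span all translations. By the claim, a conformal isometry $\Psi$ therefore satisfies $\Psi_* \partial_\nu = L^\mu{}_\nu \partial_\mu$ for a constant matrix $L$. Because $\hat{g} (\partial_\mu, \partial_\nu) = \eta_{\mu \nu}$, we have $\Psi^* \hat{g} = \Omega^2 \hat{g}$ with $\Omega$ constant. The map preserves the translation orbits and their orthogonal complements. Hence $\Psi^* \theta^\mu = L^\mu{}_\nu \theta^\nu$, and $\Psi$ covers a map $f$ that multiplies $W \, \df y \cdot \df y$ by $\Omega^2$. By Liouville's theorem, $f$ is a M\"obius transformation.

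It remains to show that $\Omega = 1$. The map $f$ permutes the isolated points removed from $S^{d + 2}$, namely the centres and infinity. Some power $f^n$ fixes infinity, and so is a similarity, with constant scale factor $\lambda_n$. Inserting \eqref{falloff} into $\lambda_n^2 \, W \circ f^n = \Omega^{2 n} W$ gives $\lambda_n = \Omega^n$ and $m \lambda_n^{-d} = m$. Thus $\Omega = \lambda_n = 1$, which proves \eqref{criterion}. If $f$ itself fixes infinity, then $\lambda = 1$ and $\Psi$ is an isometry.

To apply the result, we use the standard description of $S^{d + 2}$ by future null rays in $\mathbb{R}^{1, d + 3}$. Let
\begin{align}
X(y) & = \big( \tfrac{1}{2} (1 + r^2) , \tfrac{1}{2} (1 - r^2) , y \big) , & X_\infty & = \big( \tfrac{1}{2} , - \tfrac{1}{2} , 0 \big) ,
\end{align}
so that $- 2 X(y) \cdot X(y') = |y - y'|^2$ and $- 2 X(y) \cdot X_\infty = 1$. Each $f$ corresponds to an orthochronous Lorentz transformation $\Lambda$, with $X(f(y)) = \lambda \, \Lambda X(y)$. A future null vector $V$ defines a harmonic function $u_V$, and the Kelvin transformation takes the form
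\begin{align}
u_V & = (- 2 V \cdot X)^{-d/2} , & \lambda^{d/2} \, u_{\Lambda V} \circ f & = u_V .
\label{kelvin}
\end{align}
The constant function 1 corresponds to $V = X_\infty$.


\section{Multi-centre strings}


Six-dimensional supergravity with one tensor multiplet has the bosonic Lagrangian
\be
\mathcal{L} = \mathcal{R} \star 1 - \tfrac{1}{2} \star \df \varphi \wedge \df \varphi - \tfrac{1}{2} \ex{\sqrt{2} \varphi} \star H \wedge H .
\ee
Its two-charge supersymmetric solutions \cite{LM, LMM} have the metric \eqref{ansatz} with $d = 2$, and
\begin{align}
W & = \He \Hm , & \ex{\sqrt{2} \varphi} & = \frac{\He}{\Hm} , & H & = \df (\He^{-1} \theta^0 \wedge \theta^1) + \star_4 \df \Hm .
\label{twocharge}
\end{align}
Here $\He$ and $\Hm$ are any harmonic functions on $\mathbb{R}^4$, and $\df A^1 = \star_4 \df A^0$. For $N \geq 1$ static dyonic strings, $A^\mu = 0$ and
\begin{align}
\He & = 1 + \sum_{a = 1}^N \frac{Q_a}{|y - y_a|^2} , & \Hm & = 1 + \sum_{a = 1}^N \frac{P_a}{|y - y_a|^2} ,
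\end{align}
with $Q_a, P_a > 0$. Let $w_a = \sqrt{Q_a P_a}$ and $\gamma_a = \frac{1}{2} \log (Q_a / P_a)$. Label infinity by $a = 0$, with $\gamma_0 = 0$, and define the symmetric matrix
\begin{align}
\Delta_{a b} & = \frac{|y_a - y_b|^2}{w_a w_b} , & \Delta_{0 a} & = \frac{1}{w_a} , & \Delta_{0 0} & = 0 & (a, b & \geq 1) .
\end{align}

\emph{A permutation of the horizons and infinity is induced by a conformal isometry if and only if it preserves both $\Delta_{a b}$ and $|\gamma_a - \gamma_b|$, for $a, b = 0, \ldots, N$.}

Two conformal isometries inducing the same permutation differ by an isometry, by section \ref{sec:ansatz}, so this determines all of them. For the proof, take $V_0 = X_\infty$ and $V_a = X(y_a) / w_a$, and write $u_a = u_{V_a}$. Then
\begin{align}
\Delta_{a b} & = - 2 V_a \cdot V_b , & W & = \sum_{a, b = 0}^N \cosh (\gamma_a - \gamma_b) \, u_a u_b .
\end{align}
If $f$ induces the permutation $\pi$, then $\Lambda V_a = k_a V_{\pi (a)}$ for some $k_a > 0$, and \eqref{kelvin} gives
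\be
\lambda^2 \, W \circ f = \sum_{a, b = 0}^N k_a k_b \cosh (\gamma_{\pi (a)} - \gamma_{\pi (b)}) \, u_a u_b .
\ee

The products $u_a u_b$ with $a \leq b$ are linearly independent. To see this, move all $N + 1$ points to finite positions by a M\"obius transformation. Multiplying a linear relation by $|y - y_a|^4$ and letting $y \to y_a$ shows that the coefficient of $u_a^2$ vanishes. Next multiply it by $|y - y_a|^2 |y - y_b|^2$, and continue to complex $y = \frac{1}{2} (y_a + y_b) + \im v$, where the real vector $v$ is orthogonal to $y_a - y_b$ and has half its length. Both factors vanish there, but for generic $v$ no other $|y - y_c|^2$ does. The coefficient of $u_a u_b$ therefore vanishes too.

Thus \eqref{criterion} holds exactly when all $k_a = 1$ and $\pi$ preserves $|\gamma_a - \gamma_b|$. If all $k_a = 1$, then $\pi$ preserves $\Delta_{a b}$. Conversely, the span of the $V_a$ is Lorentzian, hence non-degenerate. A permutation that preserves their inner products extends to a linear isometry of the span, and so to a Lorentz transformation $\Lambda$. This completes the proof.

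For $N = 1$, the transposition $(0 \, 1)$ always satisfies the conditions, and we recover \cite{Chow}. For general $N$, it does so precisely when, for every $b \geq 2$,
\begin{align}
|y_b - y_1| & = (Q_1 P_1)^{1/4} , & \gamma_1 (\gamma_1 - 2 \gamma_b) & = 0 .
\label{onsphere}
\end{align}
The other strings must lie on the photon sphere of the first. Unless the first is self-dual, they must also have $Q_b / P_b = \sqrt{Q_1 / P_1}$. As another example, place $N \leq 5$ strings with $Q_a = P_a = Q$ at the vertices of a regular simplex of side $\sqrt{Q}$. All off-diagonal $\Delta_{a b}$ are equal, and so all $(N + 1)!$ permutations occur.

Self-dual strings belong to the family $W = (\sum_a u_a)^{4/d}$, $A^\mu = 0$, which also contains the Majumdar--Papapetrou black holes, for $d = 1$, and the multi-centre D3-branes, for $d = 4$. In each case \eqref{criterion} says that $\Lambda$ permutes the $V_a$. The group of these $\Lambda$ fixes the timelike vector $\sum_a V_a$, so it is conjugate to a subgroup of $\mathrm{O}(d + 3)$. For finite groups there is no further restriction.

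\emph{For $d = 1, 2, 4$, every non-trivial finite subgroup $G$ of $\mathrm{O}(d + 3)$ is, up to conjugation, the full group of M\"obius transformations induced by the conformal isometries of some solution. The solution can be chosen so that only the identity of $G$ comes from an isometry.}

Choose a future null vector $E_1$ with trivial stabilizer in $G$. Complete it to a basis $E_1, \ldots, E_{d + 4}$ of null vectors so close to $E_1$ that their images under $G$ lie on distinct rays, and
\be
|E_1 \cdot E_i| < |E_1 \cdot \Lambda E_i| \qquad \textrm{for all } \Lambda \in G , \ \Lambda \neq 1 .
\label{nearest}
\ee
Let the $V_a$ be the elements of the orbits $\epsilon^i G E_i$. If $V_a$ is in the $i$th orbit, then $\max_b |V_a \cdot V_b|$ is of exact order $\epsilon^{i + 1}$. For small $\epsilon$, a Lorentz transformation permuting the $V_a$ must therefore preserve each orbit. After composing with an element of $G$, it fixes $E_1$. By \eqref{nearest}, it then fixes every $E_i$, and is the identity. Finally, choose a Lorentz frame in which $\epsilon E_1 = X_\infty$. Every non-trivial element of $G$ then moves infinity.


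\section{Rotating string}
\label{sec:tube}


Condition \eqref{onsphere} suggests adding angular momentum by means of a source on the photon sphere. We use the circular supertube \cite{BBKR, MM, LM}. Let $x = x^1$ have period $2 \pi R$, let $r_0 = (Q P)^{1/4}$, and write $y^1 + \im y^2 = \rho_1 \ex{\im \phi}$ and $y^3 + \im y^4 = \rho_2 \ex{\im \psi}$. Toroidal coordinates about the circle $\rho_1 = r_0$, $\rho_2 = 0$ are defined by
\begin{align}
\cosh \chi & = \frac{r^2 + r_0^2}{\Sigma} , & \cos \vartheta & = \frac{r^2 - r_0^2}{\Sigma} , & \Sigma^2 & = (r^2 - r_0^2)^2 + 4 r_0^2 \rho_2^2 ,
\end{align}
and the flat metric becomes
\be
\df y \cdot \df y = \frac{\Sigma^2}{4 r_0^2} (\df \chi^2 + \sinh^2 \chi \, \df \phi^2 + \df \vartheta^2 + \sin^2 \vartheta \, \df \psi^2) .
\label{toroidal}
\ee
For any $Q, P, R > 0$, take \eqref{twocharge} with
\begin{align}
\He & = 1 + \frac{Q}{r^2} + \frac{R \sqrt{Q}}{\Sigma} , & A^0 & = \frac{R}{2} (\cosh \chi - 1) \, \df \phi , \nonumber \\
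\Hm & = 1 + \frac{P}{r^2} + \frac{R \sqrt{P}}{\Sigma} , & A^1 & = \frac{R}{2} (\cos \vartheta - 1) \, \df \psi .
\label{rotating}
\end{align}
This is a solution: $1 / \Sigma$ is the average of $|y - y'|^{-2}$ over the circle, and \eqref{toroidal} shows that $\df A^1 = \star_4 \df A^0$ for a suitable orientation. At large $r$, we have $A^0 \approx R r_0^2 \rho_1^2 \, \df \phi / r^4$. The angular momentum is therefore $J = \pi R r_0^2 / 4 G_5$, where $G_5$ is the 5-dimensional Newton constant.

\emph{The solution \eqref{rotating} has the conformal isometry}
\begin{align}
r & \to \frac{r_0^2}{r} , & x & \to R \psi - x , & g & \to \frac{r_0^2}{r^2} \, g ,
\label{rotinv}
\end{align}
\emph{with $t$ and $y / r$ fixed. Outside the horizon $r = 0$, the solution and this map are analytic, including at the supertube, and there are no closed causal curves.}

Here $\lambda = r_0^2 / r^2$ and $\Sigma \circ f = \lambda \Sigma$, so $\chi$ is invariant and $\vartheta \to \pi - \vartheta$. It follows that $\theta^0 \to \theta^0$ and $\theta^1 \to - \theta^1$. Furthermore,
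\be
\lambda \, \He \circ f = \frac{r_0^2}{r^2} + \frac{Q}{r_0^2} + \frac{R \sqrt{Q}}{\Sigma} = \sqrt{\frac{Q}{P}} \, \Hm ,
\ee
and similarly $\lambda \, \Hm \circ f = \sqrt{P / Q} \, \He$. Hence \eqref{criterion} holds.

Supertubes are known to be smooth in 6 dimensions \cite{LMM}, but we also need the inversion to be smooth, so we give global coordinates. Let $\tau = t / R$ and
\begin{align}
\zeta_0 & = \tanh \frac{\chi}{2} \, \ex{\im (\phi - \tau)} , & \zeta_1 & = \frac{\cos (\vartheta / 2)}{\cosh (\chi / 2)} \, \ex{\im x / R} , & \zeta_2 & = \frac{\sin (\vartheta / 2)}{\cosh (\chi / 2)} \, \ex{\im (x / R - \psi)} .
\end{align}
These parameterize the unit sphere $S^5 \subset \mathbb{C}^3$. With $\sigma = |\zeta_1|^2 + |\zeta_2|^2$, we have
\begin{gather}
y^1 + \im y^2 = \frac{r_0 \zeta_0 \ex{\im \tau}}{1 - |\zeta_1|^2} , \qquad y^3 + \im y^4 = \frac{r_0 \zeta_1 \bar{\zeta}_2}{1 - |\zeta_1|^2} , \qquad \Sigma = \frac{r_0^2 \sigma}{1 - |\zeta_1|^2} , \nonumber \\
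\sigma \theta^0 = R \, [\df \tau + \mathrm{Im} (\bar{\zeta}_0 \, \df \zeta_0)] , \qquad \sigma \theta^1 = R \, \mathrm{Im} (\bar{\zeta}_1 \, \df \zeta_1 + \bar{\zeta}_2 \, \df \zeta_2) .
\label{global}
\end{gather}
Infinity is $|\zeta_1| = 1$, the horizon is $|\zeta_2| = 1$, and the exterior is the rest of $\mathbb{R} \times S^5$. The supertube is at $\sigma = 0$. The map \eqref{rotinv} is $(\zeta_1, \zeta_2) \to (\bar{\zeta}_2, \bar{\zeta}_1)$, which is analytic. Using \eqref{toroidal}, the metric is
\be
g = \frac{\Sigma / \sigma}{\sqrt{\Sigma^2 W}} \bigg[ R^2 (- \df \tau^2 + \df \Omega_5^2) + \sigma \bigg( W - \frac{R^2 r_0^2}{\Sigma^2} \bigg) \df y \cdot \df y \bigg] .
\label{S5}
\ee
The functions $\Sigma / \sigma$, $\Sigma \He$ and $\Sigma \Hm$ are analytic and positive on the exterior. The prefactor and the dilaton are therefore analytic. So is the last term, because the double pole of $W$ at $\Sigma = 0$ cancels. At $\sigma = 0$, that term is proportional to $(\df \tau + \df \arg \zeta_0)^2$, the square of a null 1-form of $\mathbb{R} \times S^5$, so the metric remains Lorentzian.

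For the 3-form, compare with the solution that keeps only the $1 / \Sigma$ terms of $\He$ and $\Hm$. This is global $\mathrm{AdS}_3 \times S^3$ with its standard flux \cite{BBKR, MM}, which is analytic in the coordinates \eqref{S5}. The two 3-forms differ by
\be
- \df \bigg( \frac{1 + Q / r^2}{R \sqrt{Q} \, \Sigma \He} \, \Sigma \theta^0 \wedge \Sigma \theta^1 \bigg) + \star_4 \df \bigg( \frac{P}{r^2} \bigg) ,
\ee
which is analytic by \eqref{global}. Finally, the flat norm of $A^0$ is $(R r_0 / \Sigma) \tanh (\chi / 2)$, so
\be
g^{t t} = - \frac{W - |A^0|^2}{\sqrt{W}} \leq - \frac{W - R^2 r_0^2 / \Sigma^2}{\sqrt{W}} .
\ee
The right-hand side is negative, and has a negative limit at the supertube. Thus $t$ is a time function.

Near $r = 0$, the 1-forms $A^\mu$ are regular once $x$ is replaced by $x - R \psi$, and the near-horizon geometry is that of the original string. As for any wrapped two-charge string, it is $\mathrm{AdS}_3 \times S^3$ with an identification that degenerates at the horizon, which has zero area. An example with regular horizons of finite area is given in section \ref{sec:4d}.


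\section{Other supersymmetric strings}
\label{sec:converse}


We now ask whether the symmetry extends beyond the two-charge class, for example to strings carrying momentum. Consider minimal supergravity, for which $\varphi = 0$ and $H$ is self-dual. Let $\partial_u$ be the null Killing vector formed from a Killing spinor, and suppose that a second translation $\partial_v$, not orthogonal to it, preserves the solution and the spinor. Gutowski, Martelli and Reall showed \cite[section 5.2]{GMR} that
\be
g = - \frac{2}{Z} (\df v + \beta) \Big( \df u + \omega + \tfrac{1}{2} \mathcal{F} (\df v + \beta) \Big) + Z h ,
\label{GMR}
\ee
where $h$ is a hyper-K\"ahler metric. With $\Theta = Z^{-1} [(\df \omega)^+ + \frac{1}{2} \mathcal{F} \, \df \beta]$, where $+$ denotes the self-dual part, the remaining equations are
\begin{align}
\df \beta & = \star_4 \df \beta , & \df \Theta & = 0 , & \df \star_4 \df Z & = - \df \beta \wedge \Theta , & \nabla^2 \mathcal{F} & = - |\Theta|^2 .
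\label{BPS}
\end{align}
The normalization of $|\Theta|^2$ will not matter. We assume that there is an asymptotically flat region, in which $h$ approaches the Euclidean metric outside a ball in $\mathbb{R}^4$, and $Z \to 1$, $r |\df Z| \to 0$ and $\mathcal{F} \to 0$.

\emph{Suppose that a conformal isometry $\Psi$ maps constant combinations of $\partial_u$ and $\partial_v$ to such combinations, and that its conformal factor is not constant in the asymptotic region. Then, for large $r$, the metric $h$ is flat and $\Theta = \mathcal{F} = 0$.}

These conclusions say that $Z$ is harmonic, $\df \beta$ is self-dual and $\df \omega$ is anti-self-dual, which is the class \eqref{twocharge} with $\He = \Hm$. For an analytic solution they extend to the interior.

To prove them, write $\Psi^* g = \lambda g$. This is a second supersymmetric solution on the asymptotic region, with the same translations. Its spinor bilinear is a null translation. If this is not proportional to $\partial_u$, then \eqref{GMR} forces $\mathcal{F}$ to be constant, hence zero. In that case $\Theta = 0$ by \eqref{BPS}, and the bilinear is proportional to $\partial_v$. In either case the second solution has $\wt{Z} = Z / \lambda$ and $\wt{h} = \lambda^2 h$.

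Both $h$ and $\wt{h}$ are Ricci-flat, and we follow Brinkmann \cite{Brinkmann}. The conformal transformation of the Ricci tensor gives $\nabla_i \nabla_j \lambda^{-1} = c \, h_{i j}$ and $|\df \lambda^{-1}|^2 = 2 c \lambda^{-1}$. The divergence of the first equation shows that $c$ is constant, and the second that $c \neq 0$. The Weyl tensor of $h$ then annihilates the non-zero vector $\nabla \lambda^{-1}$, so in 4 dimensions it vanishes. Hence $h$ is flat. After a choice of origin and a constant rescaling, $\lambda = 1 / r^2$.

There remains the case in which the bilinear is proportional to $\partial_u$. The two solutions then share $\beta$, $\omega$ and $\mathcal{F}$. The equation for $\mathcal{F}$ in the second is $\nabla^2 \mathcal{F} - (4 / r) \partial_r \mathcal{F} = - r^4 |\wt{\Theta}|^2$, with all norms taken using $h$. Subtracting it from the first gives
\be
\frac{4}{r} \, \partial_r \mathcal{F} = r^4 |\wt{\Theta}|^2 - |\Theta|^2 .
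\label{Fdiff}
\ee
It suffices to show that $\Theta = \wt{\Theta} = 0$, since then $\partial_r \mathcal{F} = 0$ and so $\mathcal{F} = 0$. We use the fact that $|\nu \wedge \Theta|$ is a fixed positive multiple of $|\nu| |\Theta|$, for any 1-form $\nu$ and any self-dual or anti-self-dual $\Theta$.

If $h$ and $\wt{h}$ have the same orientation, then $\wt{\Theta} = \Theta / r^2$. Both forms are closed, so $\df r \wedge \Theta = 0$, and both vanish.

If the orientations are opposite, then $\df \beta$ is both self-dual and anti-self-dual, and vanishes. Thus $\df \omega = Z \Theta + r^2 Z \wt{\Theta}$. Its exterior derivative gives $|\df Z| |\Theta| = |\df (r^2 Z)| |\wt{\Theta}|$, so that $r^4 |\wt{\Theta}|^2 \leq \frac{1}{2} |\Theta|^2$ for large $r$. Let $j(r) = - r^3 \partial_r \langle \mathcal{F} \rangle$, where the brackets denote the average over $S^3$. Then \eqref{BPS} and \eqref{Fdiff} give
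\begin{align}
j' & = r^3 \langle |\Theta|^2 \rangle , & \tfrac{1}{2} \langle |\Theta|^2 \rangle & \leq \frac{4 j}{r^4} \leq \langle |\Theta|^2 \rangle .
\end{align}
Hence $j \geq 0$ and $j' \geq 4 j / r$. If $j$ were positive anywhere, it would grow at least as fast as $r^4$, contradicting $\mathcal{F} \to 0$. Therefore $j = 0$, and again $\Theta = \wt{\Theta} = 0$.


\section{Rotating black holes}
\label{sec:4d}


Four-dimensional $\mathcal{N} = 4$ supergravity has a truncation to the metric, two gauge fields and the axion-dilaton. Any two complex harmonic functions $H_\pm$ on $\mathbb{R}^3$ give a supersymmetric solution \cite{Tod, BKO}. Its metric is \eqref{ansatz} with $d = 1$ and
\begin{align}
W^{1/2} & = |H_+|^2 - |H_-|^2 , & \star_3 \df A^0 & = 2 \, \mathrm{Im} (\bar{H}_+ \, \df H_+ - \bar{H}_- \, \df H_-) .
\label{SWIP}
\end{align}
The axion-dilaton is $H_- / H_+$, taking values in the unit disc. Each field strength has the form $\df (W^{-1/2} h_1 \theta^0) + \star_3 \df h_2$, where $h_1$ and $h_2$ are constant linear combinations of the real and imaginary parts of $H_\pm$. Two-centre solutions with angular momentum are known from \cite{Denef, BaDe, BMO}. We choose one for which the two centres and infinity enter symmetrically.

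Let $r_1$ and $r_2$ be the distances from two points whose separation is $\ell$. With $u_0 = 1$, $u_1 = \ell / r_1$ and $u_2 = \ell / r_2$, take
\begin{align}
H_+ & = \cosh \delta \, (u_0 + u_1 + u_2) , & H_- & = \sinh \delta \, (u_0 + \ex{2 \pi \im / 3} u_1 + \ex{4 \pi \im / 3} u_2) .
\end{align}
Writing $k = \sqrt{3} \sinh^2 \delta$, equations \eqref{SWIP} become
\begin{align}
W^{1/2} & = u_0^2 + u_1^2 + u_2^2 + (2 + \sqrt{3} k) (u_0 u_1 + u_1 u_2 + u_2 u_0) , \label{binaryW} \\
\star_3 \df A^0 & = - k \, (\df u_1 - \df u_2 + u_1 \, \df u_2 - u_2 \, \df u_1) . \label{binarycurl}
\end{align}
Let $\rho$ and $\phi$ be cylindrical coordinates about the axis through the centres. The two-centre 1-form of \cite{BaDe} can be written as
\be
A^0 = \frac{k (r_1 + r_2 - \ell) (r_2 + \ell - r_1) (\ell + r_1 - r_2)}{2 r_1 r_2} \, \df \phi = \frac{2 k \ell^2 \rho^2 \, \df \phi}{r_1 r_2 (\ell + r_1 + r_2)} ,
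\label{binaryA}
\ee
where the second equality is Heron's formula. To check it, use prolate spheroidal coordinates $\xi_\pm = (r_2 \pm r_1) / \ell$. For a suitable orientation, both sides of \eqref{binarycurl} equal
\be
\frac{4 k}{(\xi_+^2 - \xi_-^2)^2} \big[ 2 \xi_- (\xi_+ - 1) \, \df \xi_+ - (\xi_+^2 + \xi_-^2 - 2 \xi_+) \, \df \xi_- \big] .
\ee
The solution is asymptotically flat. With Newton's constant set to 1, its mass and angular momentum are
\begin{align}
M & = (2 + \sqrt{3} k) \ell , & J & = \tfrac{1}{2} k \ell^2 .
\end{align}

\emph{For every $\ell > 0$ and $k \geq 0$, this solution has a regular exterior without closed causal curves, and two analytic horizons of area $4 \pi \ell^2$. The inversions in the spheres $r_1 = \ell$ and $r_2 = \ell$, at fixed $t$, are conformal isometries. They generate the group $S_3$ of all permutations of the two horizons and infinity.}

The inversion in $r_1 = \ell$ fixes $\phi$ and the second centre. It has $\lambda = \ell^2 / r_1^2$, and acts by
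\be
(\ell, r_1, r_2) \to \frac{\ell}{r_1} \, (r_1, \ell, r_2) .
\ee
Therefore $\lambda^{1/2} u_a \circ f$ equals $u_1, u_0, u_2$ for $a = 0, 1, 2$ respectively. Since \eqref{binaryW} is a symmetric quadratic, $\lambda^2 \, W \circ f = W$. The first expression in \eqref{binaryA} is $k \ell \, \df \phi$ times a symmetric function of $(\ell, r_1, r_2)$ of degree zero, so $A^0$ is invariant. Thus \eqref{criterion} holds, and likewise for the other inversion.

The second expression in \eqref{binaryA} is analytic away from the centres, so there are no Misner strings. Its flat norm is at most $k u_1 u_2$, which is less than $W^{1/2}$, so $t$ is a time function. The scalar satisfies $|H_- / H_+| \leq |\tanh \delta| < 1$.

We extend through the horizons as Hartle and Hawking did for the static solutions \cite{HH}. Use spherical coordinates about the first centre, with $r = r_1$, and let $p = \ell^2 + 2 M r$. Since $u_2 = 1$ at $r = 0$, we have $S \equiv r^2 W^{1/2} = p + r^2 q$, where $q$ is analytic in $r$ and on $S^2$. In terms of
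\be
v = t - \frac{\ell^2}{r} + 2 M \log \frac{r}{\ell} ,
\ee
the metric is
\be
g = - \frac{r^2}{S} (\df v + A^0)^2 + \frac{2 p}{S} (\df v + A^0) \, \df r + \frac{q (S + p)}{S} \, \df r^2 + S \, \df \Omega_2^2 .
\ee
By \eqref{binaryA}, $A^0$ is analytic in these coordinates and vanishes at $r = 0$. The metric is thus analytic and non-degenerate there, with $S = \ell^2$. The scalar is analytic because $r H_\pm$ are, and $r H_+ \neq 0$. The only singular term in $W^{-1/2} h_1 \theta^0$ is a constant multiple of $\df r / r$, which is closed, and $\star_3 \df h_2$ is analytic. The field strengths are therefore analytic too. The second horizon is treated in the same way.

The inversion sends $v$ to the retarded time $t - r - 2 M \log (r / \ell)$, so it exchanges the future horizon with future null infinity. Both horizons are generated by $\partial_t$, as supersymmetry requires, and the angular momentum is carried by the fields outside them.


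\section{Null geodesics and scalar field}


Each conformal isometry of \eqref{ansatz} is an isometry of $\hat{g}$. Its fixed set is totally geodesic for $\hat{g}$, and so contains every null geodesic that is tangent to it. For the binary, the spheres $r_1 = \ell$ and $r_2 = \ell$, each punctured at the other centre, are therefore photon surfaces for every value of $J$. In contrast, the fixed radius of the extreme Kerr--Newman inversion varies with the impact parameter \cite{CDL}.

For the rotating string, the fixed set of \eqref{rotinv} is $r = r_0$, $x = R \psi / 2$ modulo $\pi R$, and its translates along $x$ are also totally geodesic. At $r = r_0$ we have $\theta^1 = \df x - \frac{1}{2} R \, \df \psi$. Hence a null geodesic that is tangent to $r = r_0$ away from the supertube, and has no momentum along the string, stays at $r = r_0$, whatever its angular momenta.

The symmetry also acts on test scalar fields, with no need to separate variables. On functions of $y$ alone, $\square = W^{-1/2} \nabla^2$. By \eqref{kelvin}, $\lambda^{d/2} = u_V$ with $\Lambda V = X_\infty$, so $\square \lambda^{d/2} = 0$. Since $(D - 2) / 4 = d / 2$, conformal covariance gives
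\be
(\square + \xi \mathcal{R}) (\lambda^{d/2} \, \Phi \circ \Psi) = \lambda^{d/2 + 1} \, [(\square + \xi \mathcal{R}) \Phi] \circ \Psi
\label{wave}
\ee
at the conformal value of $\xi$. Setting $\Phi = 1$ shows that $\mathcal{R} = \lambda \, \mathcal{R} \circ \Psi$. Therefore \eqref{wave} holds for every $\xi$, as was found for one static string in \cite{Chow}.

For the binary, a solution with the expansion $\sum_n \Phi_n r^n$ at a future horizon is mapped to one with the expansion $\sum_n \ell^{2 n + 1} \Phi_n r^{-n - 1}$ at future null infinity, with advanced time replaced by retarded time. Every conservation law for the $\Phi_n$ on the horizon thus has a counterpart at infinity. This is the argument of \cite{BF, LMRT}, now applied to a rotating background.


\section{Conclusion}


We have determined the conformal isometries of a class of stationary brane metrics. The known radial inversions are the simplest cases of M\"obius transformations that permute horizons and infinity. Such symmetries can form any finite M\"obius group, and they are compatible with angular momentum in both 6 and 4 dimensions.

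The converse in section \ref{sec:converse} assumes that the translations are mapped to themselves, and uses the definite sign of the source for $\mathcal{F}$. That sign is lost when tensor multiplets are included, and we have not excluded further examples in those theories. All of our horizons have zero angular velocity. Whether any solution has a conformal isometry exchanging infinity with a horizon of non-zero angular velocity is not settled here.


\end{document}
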